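\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\fake}{\digamma}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Sign changes in sums of fake mu's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fake(n)$ be a multiplicative function whose value at $p^k$ lies in $\{-1,0,1\}$ and depends only on $k$, with $\fake(p)=-1$, and let $F(x)$ be its summatory function.
It is known that $F(x)/\sqrt{x}$ crosses its apparent bias infinitely often.
We prove unconditionally that it crosses every level strictly between its lower and upper limits $\gg\log Y$ times in $[X,XY]$, whenever $X$ is large and $Y\geq(\log\log X)^{1/6}$.
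This follows from a weighted form of the assertion that every interval $[X,CX]$ contains a crossing: the crossings $x_j$ near $X$ satisfy $\sum_j\min(x_j/X,X/x_j)^{12}\gg1$.
In particular, the sum of the Liouville function changes sign $\gg\log X$ times up to $X$.
We obtain a similar result for every nontrivial fake $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M(x)$ and $L(x)$ be the sums over $n\leq x$ of the M\"obius function and the Liouville function.
Mertens expected that $\abs{M(x)}\leq\sqrt{x}$ for all $x$, and P\'olya asked whether $L(x)\leq0$ for all $x\geq2$.
Both inequalities fail infinitely often, by work of Odlyzko and te Riele \cite{OTR} and of Haselgrove \cite{Has} which rests on a method of Ingham \cite{Ing42}.
We now know that $M(x)/\sqrt{x}$ has upper limit greater than $1.82$ and lower limit less than $-1.83$ \cite{Hurst}, and that $L(x)/\sqrt{x}$ has upper limit at least $1$ \cite{MT}.

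Martin, Mossinghoff, and Trudgian \cite{MMT} placed these two problems in a family.
A \textit{fake $\mu$} is a multiplicative function $\fake(n)$ for which $\fake(p^k)=\epsilon_k\in\{-1,0,1\}$ does not depend on the prime $p$.
Write
\[
F(x)=\sum_{n\leq x}\fake(n),\qquad D(s)=\sum_{n\geq1}\frac{\fake(n)}{n^s},\qquad s=\sigma+it.
\]
When $\epsilon_1=-1$, the \textit{apparent bias} $b$ of $F(x)$ is twice the residue of $D(s)$ at $s=1/2$.
It is $0$ for $M(x)$ and $1/\zeta(1/2)<0$ for $L(x)$.
Put
\[
b^-=\liminf_{x\to\infty}\frac{F(x)}{\sqrt{x}},\qquad b^+=\limsup_{x\to\infty}\frac{F(x)}{\sqrt{x}},
\]
allowing infinite values.
The oscillation theorem of \cite{MMT}, its Theorem~3, states that
\begin{equation}\label{eqnMMT}
b^-<b<b^+
\end{equation}
when $\epsilon_1=-1$ and $\epsilon_2=1$.

Martin and Yip \cite{MY} filled a gap in the proof of \eqref{eqnMMT} and extended it to every \textit{nontrivial} fake $\mu$, meaning one that is not the indicator function of $\{1\}$ or of the $k$th powers for some $k$.
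Define integers $n_j$ by the formal identity $1+\sum_k\epsilon_kw^k=\prod_j(1-w^j)^{-n_j}$.
For a nontrivial fake $\mu$ there is a least $\ell$ with $n_\ell<0$, called its \textit{critical index}.
They proved that
\begin{equation}\label{eqnMY}
E(x):=F(x)-\sum_{j=1}^{2\ell}\Res_{s=1/j}\frac{D(s)x^s}{s}=\Omega_\pm\bigl(x^{1/2\ell}\bigr),
\end{equation}
with an additional logarithmic factor in some cases.
If $\epsilon_1=-1$, then $\ell=1$ and $E(x)=F(x)-b\sqrt{x}$.

These results do not say where the oscillations occur, or how many there are.
This suggests three questions.
\begin{itemize}
\item For how long can $F(x)/\sqrt{x}$ remain on one side of its bias?
\item How many times must it cross its bias in a given interval?
\item Are other levels, such as $0$ for $L(x)$ or $\pm1$ for $M(x)$, crossed just as regularly?
\end{itemize}
The closest earlier results concern $M(x)$ at the level $b=0$.
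Pintz \cite{Pintz} showed that $M(x)$ changes sign in $[X\exp(-3(\log\log X)^{3/2}),X]$ for all large $X$, and found oscillations of order $\sqrt{x}$ in somewhat longer intervals.
A general theorem of Kaczorowski and Pintz \cite{KP} gives $\gg\log X$ sign changes in $[1,X]$.
At a level other than $b$ the Mellin transform acquires a real pole, and we know of no earlier unconditional count of this order.

We list the sign changes of a piecewise analytic function on $[1,\infty)$ as $x_1<x_2<\cdots$, so that the function is alternately nonnegative and nonpositive, and not identically zero, on $(1,x_1)$, $(x_1,x_2),\ldots$\,.
If it vanishes on an interval there may be a choice of $x_j$, and any choice is allowed.
We prove the following theorem in Section~\ref{secMain}.
It assumes nothing about the zeros of $\zeta(s)$.

\begin{thm}\label{thmMain}
Suppose $\fake(n)$ is a fake $\mu$ with $\epsilon_1=-1$.
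Then $b^+-b^-\geq1$.
Let $y$ be any number with $b^-<y<b^+$, for example $y=b$, and let $x_1,x_2,\ldots$ be the sign changes of $F(x)-y\sqrt{x}$.
There exists $c>0$ such that the following hold for all sufficiently large $X$.
\begin{enumerate}[(i)]
\item With $R=(\log\log X)^{1/12}$, we have
\[
\sum_{X/R\leq x_j\leq XR}\min\left(\frac{x_j}{X},\frac{X}{x_j}\right)^{12}\geq c.
\]
\item For every $Y\geq(\log\log X)^{1/6}$, the interval $[X,XY]$ contains at least $c\log Y$ of the $x_j$.
\end{enumerate}
\end{thm}

By the bounds quoted above, this applies to $L(x)$ and to $M(x)\pm\sqrt{x}$.
Each of these functions therefore changes sign $\gg\log X$ times in $[1,X]$, and $\gg\log\log\log X$ times in $[X,X(\log\log X)^{1/6}]$.
Unlike those of Pintz, our constants are ineffective.

One would most like to find a sign change in every interval $[X,CX]$.
Part~(i) is that statement with the sharp cutoff replaced by a weight: if $[X/Y,XY]$ contains no sign change, then $[X/R,XR]$ contains at least $cY^{12}$ of them.
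We do not obtain the sharp cutoff unconditionally, but only an abundance of nearly multiple zeros could prevent it.
Let $0<\gamma_1\leq\gamma_2\leq\cdots$ be the ordinates of the zeros of $\zeta(s)$ on the critical line, with multiplicity, and call $\gamma_n$ \textit{crowded} if $n\geq2$ and
\[
\gamma_n-\gamma_{n-1}<\exp\bigl(-\gamma_n^{1/3}\bigr).
\]
We prove the next result in Section~\ref{secCompact}.

\begin{thm}\label{thmCX}
Let $\fake(n)$ and $y$ be as in Theorem~\ref{thmMain}.
Suppose that $D(s)$ has a pole in $\sigma>1/2$, or that the sum of $1/\gamma_n$ over the crowded ordinates converges.
Then there exists $C$ such that $F(x)-y\sqrt{x}$ changes sign in $[X,CX]$ for all sufficiently large $X$.
\end{thm}

We also strengthen \eqref{eqnMY} for the whole family.

\begin{thm}\label{thmAll}
Suppose $\fake(n)$ is a nontrivial fake $\mu$ with critical index $\ell$.
There exists $a_0>0$ such that, whenever $\abs{y}$ is sufficiently small, the sign changes of
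\[
E(x)-yx^{1/2\ell}(\log x)^{\abs{n_\ell}-1}
\]
satisfy (i) and (ii) of Theorem~\ref{thmMain}, with $12$, $1/12$, $1/6$ replaced by $a_0$, $1/a_0$, $2/a_0$.
\end{thm}

We do not decide whether $b^\pm$ are infinite, so the question in \cite{MMT} about sign changes of the most negatively biased sum remains open.
An example at the end of Section~\ref{secMain} shows that a power of $\log\log X$ is the limit of what the density of the poles can yield.

Our method is to integrate against a kernel that changes sign exactly where the given function does, as in the Sturm--Hurwitz theorem (see \cite{EN}).
The main step, in Section~\ref{secKernel}, constructs such a kernel that decays doubly exponentially and removes the high crowded zeros.
Its alternating corrections of a function and its transform are in the spirit of Kulikov, Nazarov, and Sodin \cite{KNS}.
The idea that every value of the sum over the zeros recurs at infinity comes from Ingham \cite{Ing36,Ing42}, Jurkat \cite{Jurkat}, and Anderson and Stark \cite{AS}.
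The exponent $1/6$ comes from the pair correlation method of Montgomery \cite{Mon}.

\section{The Dirichlet series}\label{secSeries}

We write $z=\xi+it$ and $\tau=\abs{t}+3$.
Zeros, poles, and vanishing conditions are counted with multiplicity.
The positive constants $c$ and $C$ may change from line to line, and may depend on $\fake$ and on any parameters already fixed.
We put $\hat k(z)=\int_\R k(v)e^{-zv}\,dv$.

For a nontrivial fake $\mu$ we have
\[
D(s)=U(s)\prod_{j=1}^{2\ell}\zeta(js)^{n_j},\qquad U(s)=\prod_pQ(p^{-s}),
\]
where $Q(w)=1+O(w^{2\ell+1})$ is holomorphic in the unit disk.
In any half-plane $\sigma\geq\sigma_1>1/(2\ell+1)$, the function $U(s)$ is thus holomorphic and bounded, and its zeros form a finite union of vertical arithmetic progressions.
If $\epsilon_1=-1$, then $D(s)=U(s)\zeta(2s)^{\epsilon_2}/\zeta(s)$.

Let $g(u)=e^{-u/2\ell}E(e^u)$ for $u\geq0$ and $g(u)=0$ for $u<0$, so $g(u)\ll e^u$.
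With $s=z+1/2\ell$, the transform $G(z)=\hat g(z)$ is $D(s)/s$ less its principal parts at the points $s=1/j$, $j\leq2\ell$.
Fix $\delta>0$ with $4\delta<1/(2\ell(2\ell+1))$.
We consider $G$ only in $\xi\geq-4\delta$.
There it is meromorphic, has no real poles, and has $O(\log\tau)$ poles with ordinate in $[t-1,t+1]$.

\begin{lem}\label{lemLocal}
Let $-2\delta\leq\xi\leq2$, and let $K$ be holomorphic with $\abs{K}\leq V$ on the closed disk of radius $\delta$ about $z$.
Then
\[
\abs{(GK)(z)}\leq Ve^{C\log^2\tau}\prod_\omega\abs{z-\omega}^{-1},
\]
where $\omega$ runs over the poles of $GK$ in that disk.
\end{lem}

\begin{proof}
Some circle about $z$ with radius in $[\delta/2,\delta]$ has distance $\gg1/\log\tau$ from all zeros and poles of the functions $\zeta(js)$, $j\leq2\ell$.
On this circle $\abs{G}\leq e^{C\log^2\tau}$ by \cite[Thm.\ 9.6(B)]{Tit}.
Apply the maximum principle to $G(w)K(w)\prod_\omega(w-\omega)$.
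\end{proof}

A \textit{kernel} is a continuous real function $k$ that decays faster than any exponential and satisfies
\begin{equation}\label{eqnKernel}
\abs{\hat k(z)}\leq Ve^{-c\sqrt{\tau}}\qquad(\abs{\xi}\leq3)
\end{equation}
for some $V$ and $c>0$.
An example is the probability density $\phi$ proportional to $\exp(-1/(1-v^2))$ on $(-1,1)$: one has $\abs{\phi^{(n)}}\leq C^{n+1}n!^2$, and \eqref{eqnKernel} follows on integrating by parts $n\asymp\sqrt{\tau}$ times.
For any kernel and any real $u$,
\begin{equation}\label{eqnShift}
(g*k)(u)=\sum_{\Re\omega>\xi_0}\Res_{z=\omega}G(z)\hat k(z)e^{zu}+\frac{1}{2\pi i}\int_{(\xi_0)}G(z)\hat k(z)e^{zu}\,dz,
\end{equation}
provided $-2\delta\leq\xi_0\leq2$ and the line $\xi=\xi_0$ has positive distance from the poles of $G\hat k$.
For $\xi_0=2$ this is Laplace inversion.
Lemma~\ref{lemLocal} lets us move the line, along horizontal segments at distance $\gg1/\log\tau$ from the poles, and shows that the integral is $O(Ve^{\xi_0u})$.

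If $G$ has no pole in $\xi>0$, we may take $\xi_0=1/u$.
On that line Lemma~\ref{lemLocal} gives $\log\abs{G}\leq C\log^2\tau+C\log\tau\log u$.
Splitting the integral at $\tau=\log^3u$, we find for large $u$ that
\begin{equation}\label{eqnApriori}
\abs{(g*k)(u)}\leq V\exp(C\log u\log\log u),
\end{equation}
where $C$ depends on $k$ only through the constant $c$ in \eqref{eqnKernel}.

We will often work under the hypothesis
\begin{equation}\label{eqnHyp}
\epsilon_1=-1,\quad\textrm{and $G$ has no pole in $\xi>0$}.
\end{equation}
Since zeros of $U(s)$ might cancel zeros of $\zeta(s)$, we cannot deduce the Riemann hypothesis from it.
The following substitute is enough.

\begin{lem}\label{lemHidden}
Assume \eqref{eqnHyp}.
The nontrivial zeros of $\zeta(s)$ off the critical line lie on finitely many vertical lines, and $O(1)$ of them have ordinate in any unit interval.
The Lindel\"of hypothesis holds, and $1/\zeta(\sigma+it)\ll\tau^\varepsilon$ for each fixed $\sigma>1/2$ that is not the real part of a zero.
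\end{lem}

\begin{proof}
A zero of $\zeta(s)$ in $\sigma>1/2$ must be a zero of $U(s)$ of at least the same order.
With the functional equation this gives the first assertion, and Backlund's criterion \cite[Thm.\ 13.5]{Tit} then gives the Lindel\"of hypothesis.
For large $t$, let $\zeta_t(s)=\zeta(s)/\prod(s-\rho)$, the product being over the $O(1)$ zeros in the disk $\abs{s-2-it}<3/2$.
For any $\eta>0$, the maximum principle on the circle of radius $3/2+\eta$ gives $\abs{\zeta_t}\leq C_\eta t^{2\eta}$ in this disk.
Also $\abs{\zeta_t(2+it)}\gg1$.
Harnack's inequality for $\log(C_\eta t^{2\eta}/\abs{\zeta_t})$ now yields $\log\abs{\zeta_t(\sigma+it)}\geq-C_\sigma\eta\log t-O_{\sigma,\eta}(1)$ for $1/2<\sigma\leq2$, and the last assertion follows.
\end{proof}

Under \eqref{eqnHyp} we take $\delta$ so small that no zero $\beta+i\gamma$ of $\zeta(s)$ has $0<\abs{\beta-1/2}\leq4\delta$ or $\beta\geq1-8\delta$.
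The poles of $G$ then lie among the points $\pm i\gamma_n$.

\begin{lem}\label{lemProfile}
Assume \eqref{eqnHyp}.
There is a right-continuous function $g^*(u)\ll e^{\abs{u}}$ on $\R$, which has a jump of size $1$ at $u=0$, satisfies $g(u)-g^*(u)\to0$ as $u\to\infty$, and has the following property.
Fix $T$, and let $m\geq1$ be the least integer such that every pole of $G$ with $\abs{t}\leq T$ has order at most $m$.
Let $k$ be a kernel satisfying \eqref{eqnKernel}, with $\hat k$ vanishing at $i\gamma_n$ for all crowded $\gamma_n>T$.
Then
\[
(g*k)(u)=u^{m-1}\bigl(P_k(u)+O(V/u)\bigr)\qquad(u\geq1),
\]
where, summing over the distinct poles $i\gamma$ of $G$,
\begin{equation}\label{eqnP}
P_k(u)=\frac{1}{(m-1)!}\sum_\gamma e^{i\gamma u}\lim_{z\to i\gamma}(z-i\gamma)^mG(z)\hat k(z).
\end{equation}
The absolute values of the coefficients in \eqref{eqnP} have sum $O(V)$.
If $m=1$, then $P_k=g^**k$ on all of $\R$.
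\end{lem}

\begin{proof}
On $\xi=-\delta$, Lemma~\ref{lemHidden} and the functional equation give $G(z)+b/z=D(s)/s\ll\tau^{-1-\delta/2}$.
Define $g^*=g-J$, where
\[
J(u)=b\,\mathbf{1}_{u<0}+\frac{1}{2\pi i}\int_{(-\delta)}\left(G(z)+\frac{b}{z}\right)e^{zu}\,dz.
\]
The integral is continuous and $O(e^{-\delta u})$.
At $u=0$ the functions $g$ and $J$ jump by $1-b$ and $-b$, so $g^*$ jumps by $1$.
Since $\mathbf{1}_{u<0}$ has transform $-1/z$, the integral term in \eqref{eqnShift} with $\xi_0=-\delta$ is $(J*k)(u)$.

Above height $T$, the poles of $G\hat k$ are simple and lie at uncrowded ordinates.
Two such ordinates $\gamma'<\gamma$ differ by at least $\exp(-\gamma^{1/3})$.
Lemma~\ref{lemLocal} with $K(z)=(z-i\gamma)\hat k(z)$ therefore shows that the residue at $i\gamma$ is $\ll V\exp(C\gamma^{1/3}\log\gamma-c\sqrt{\gamma})$.
This is summable, and the remaining assertions follow from \eqref{eqnShift}.
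\end{proof}

We use two standard facts about an absolutely convergent real trigonometric series $P$.
If $P$ is nonzero and has no constant term, then it takes both signs.
If $P$ takes both signs, then by almost periodicity there exist $\eta,C>0$ such that every interval of length $C$ contains a point where $P>\eta$ and a point where $P<-\eta$.

\section{Kernels with compact support and the proof of Theorem~\ref{thmCX}}\label{secCompact}

In this section and the next, $\cZ$ is a locally finite multiset of points $\beta+i\gamma$ with $\abs{\beta}\leq1$ and $\gamma>0$.
A sparse $\cZ$ can be removed by averaging over half-periods, a device used for trigonometric polynomials by Kozma and Oravecz \cite{KO}.

\begin{lem}\label{lemCompact}
Suppose $\sum_{\cZ}1/\gamma<\infty$, and let $\varepsilon>0$.
For every large $T$ there is a kernel $k\geq0$ of integral $1$, supported in $[-\varepsilon,\varepsilon]$, such that $\hat k$ vanishes on $\cZ$ above height $T$ and has no zero with $\abs{\xi}\leq1$ and $\abs{t}\leq T$.
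\end{lem}

\begin{proof}
For each point of $\cZ$ with $\gamma>T$, take the probability measure on $\{0,\pi/\gamma\}$ with masses in the ratio $1:e^{\pi\beta/\gamma}$.
Its transform vanishes exactly at the points $\beta+in\gamma$ with $n$ odd.
The convolution of all these measures is supported in $[0,\varepsilon/2]$ when $T$ is large.
Convolve it with $\eta^{-1}\phi(v/\eta)$, where $\eta$ is small in terms of $T$ and $\varepsilon$.
\end{proof}

Suppose first that $G$ has a pole $\omega_0$ with $\Re\omega_0=2\eta>0$.
Here $\fake$ may be any nontrivial fake $\mu$.
Let $\cZ$ consist of the poles of $G$ with $\xi>\eta$ and $t>0$.
They arise from factors $\zeta(js)$ with $j\geq\ell$, hence from zeros of $\zeta$ with real part greater than $1/2+\eta$.
Carlson's bound $N(\sigma,T)\ll T^{4\sigma(1-\sigma)+\varepsilon}$ \cite[Thm.\ 9.17]{Tit} shows that $\sum_\cZ1/\gamma<\infty$.
Take $k$ from Lemma~\ref{lemCompact} with $T>\abs{\Im\omega_0}$.
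Then $G\hat k$ has finitely many poles in $\xi>\eta$, and $\omega_0$ is one of them.
By \eqref{eqnShift} with a suitable $\xi_0\in(\eta,2\eta)$,
\[
(g*k)(u)=u^{m-1}e^{\beta u}\bigl(P(u)+o(1)\bigr)
\]
for some $\beta\geq2\eta$, some $m\geq1$, and a nonzero trigonometric polynomial $P$ with no constant term.
As $k$ is a probability density with compact support, there exists $C$ such that
\begin{equation}\label{eqnOffLine}
\sup_{[u,u+C]}g>e^{\eta u}\quad\textrm{and}\quad\inf_{[u,u+C]}g<-e^{\eta u}
\end{equation}
for all large $u$.
This settles the first case of the theorem.

In the second case we may assume \eqref{eqnHyp}.
Take $k$ from Lemma~\ref{lemCompact} with $\cZ=\{i\gamma_n:\gamma_n\textrm{ crowded}\}$, and apply Lemma~\ref{lemProfile}.
Suppose all poles of $G$ are simple.
We have $\inf g^*<y-b<\sup g^*$, and $g^*$ is right-continuous, so $P_k=g^**k$ takes values on both sides of $y-b$ if $\varepsilon$ is small.
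If instead $G$ has a multiple pole, choose $T$ above it.
Then $m\geq2$, and $P_k$ is nonzero with no constant term.
Either way, $g*k$ takes values on both sides of $y-b$ in every remote interval of some fixed length, and hence so does $g$.
Theorem~\ref{thmCX} follows.\qed

\section{Kernels with prescribed sign changes}\label{secKernel}

For $\kappa>0$, we say that $\cZ$ has \textit{density at most $\kappa$} if there is an $\alpha\in(0,1)$ such that, for all large $T$, at most $\frac{\kappa}{2\pi}T^\alpha\log T$ of its points have ordinate in $[T,T+T^\alpha]$.

\begin{lem}\label{lemH}
Suppose $\cZ$ has density at most $\kappa$.
There is an entire function $H$, real on $\R$, which vanishes on $\cZ$, has all its zeros in $\abs{\xi}\leq1$, and satisfies
\begin{equation}\label{eqnH}
\log\abs{H(\pm z)}=\frac{\kappa}{2}\Re(z\log z-z)+o(\abs{z})\qquad(\xi\geq3,\ \abs{z}\to\infty).
\end{equation}
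Moreover $\abs{H(\xi+it)}\leq\abs{H(6+it)}$ for $\abs{\xi}\leq4$, and along some sequence $T\to\infty$ we have
\begin{equation}\label{eqnHoriz}
\min_{\abs{\xi}\leq3}\log\abs{H(\xi\pm iT)}\geq-\left(\frac{\pi\kappa}{4}+o(1)\right)T.
\end{equation}
\end{lem}

\begin{proof}
Divide a half-line into consecutive intervals of the form $(T,T+T^\alpha]$, and add points of the imaginary axis to $\cZ$ until each interval contains exactly $\lfloor\frac{\kappa}{2\pi}T^\alpha\log T\rfloor$ ordinates.
For some $\alpha'\in(0,1)$, the number of ordinates up to $r$ is then
\[
n(r)=\frac{\kappa}{2\pi}(r\log r-r)+O(r^{\alpha'})\qquad(r>0).
\]
Put $H(z)=\prod\bigl(1+(z-\beta)^2/\gamma^2\bigr)$, the product being over the enlarged multiset.
For $\abs{\xi}\geq3$ and $r>0$ we have $\abs{z^2+r^2}\geq\abs{z}\max(3,\abs{\abs{t}-r})$.
Hence, for $\xi\geq3$,
\begin{align*}
\sum\log\left|1+\frac{z^2}{\gamma^2}\right|&=\Re\int_0^\infty\frac{2z^2n(r)}{r(r^2+z^2)}\,dr\\
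&=\frac{\kappa}{2}\Re(z\log z-z)+O(\abs{z}^{\alpha'}\log\abs{z}).
\end{align*}
The ratio of a factor of $H(\pm z)$ to $1+z^2/\gamma^2$ differs from $1$ by at most $(2\abs{z}+1)/\abs{z^2+\gamma^2}\leq7/9$.
A unit interval at height $r\geq1$ contains $O(r^{\alpha'})$ ordinates, so these differences have sum $O(\abs{z}^{\alpha'}\log\abs{z})$.
This proves \eqref{eqnH}.

Comparing distances to the zeros gives $\abs{H(\xi+it)}\leq\abs{H(6+it)}$ for $\abs{\xi}\leq4$, and also
\[
\log\left|\frac{H(3+iT)}{H(\xi+iT)}\right|\leq\frac12\sum_{\gamma,\pm}\log\left(1+\frac{16}{(T\pm\gamma)^2}\right)\qquad(\abs{\xi}\leq3).
\]
The right side has mean $O(\log T')$ over $T\in[T',2T']$, and \eqref{eqnHoriz} follows.
\end{proof}

Fix $0<a<2/\kappa$ and $A>0$, and put
\[
\Psi(w)=\exp(-A\cosh aw),\qquad d=\kappa/20.
\]
We write $v=\Re w$.
Let $\cB$ be the real Banach space of functions $q$ that are holomorphic in $\abs{\Im w}<\pi/2a$, real on $\R$, and have finite norm $\norm{q}=\sup\abs{q(w)}e^{-a\abs{v}}$.

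\begin{prop}\label{propKernel}
Suppose $\cZ$ has density at most $\kappa$.
For arbitrarily large $T$ there is a linear map $q\mapsto k_q$ on $\cB$ with the following properties.
\begin{enumerate}[(a)]
\item The function $k_q$ is holomorphic in $\abs{\Im w}<4d$, is real on $\R$, and satisfies $k_q(w)\ll\norm{q}\exp(-ce^{a\abs{v}})$.
In particular it is a kernel, with $\hat k_q(z)\ll\norm{q}e^{-d\abs{t}}$ for $\abs{\xi}\leq3$.
\item Every $\hat k_q$ vanishes on $\cZ$ above height $T$.
For the constant function $q=1$, we have $\hat k_1=\hat\Psi$ at the other points of $\cZ$, and $\Psi/2\leq k_1\leq2\Psi$ on $\R$.
\item Let $v_1,\ldots,v_n$ be distinct real numbers, and put $\Delta=\sum_je^{-a\abs{v_j}}$.
If $\Delta$ is sufficiently small, then there exists $q$ with $\norm{q-1}\ll\Delta$ such that $k_q(0)>0$ and the real zeros of $k_q$ are simple and are exactly the $v_j$.
The constants here do not depend on $n$ or on the $v_j$.
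\end{enumerate}
\end{prop}

\begin{proof}
All of the constructions below commute with complex conjugation, so the functions we obtain are real on $\R$.

We first correct the transform of $\Psi q$.
Call this transform $K$.
Since $\pi\kappa/4<\pi/2a$, moving the line of integration shows that $K(z)\ll\norm{q}e^{-(\pi\kappa/4+c)\abs{t}}$ for $\abs{\xi}\leq5$.
Take $T$ as in \eqref{eqnHoriz}, and let $\Gamma$ be the positively oriented boundary of the region $\abs{\xi}<3$, $\abs{t}>T$.
By Lemma~\ref{lemH}, we have $K/H\ll\norm{q}e^{-c\abs{t}}$ on $\Gamma$ and for $3\leq\abs{\xi}\leq5$, with constants independent of $T$.
For $z$ outside the closure of the region, put
\[
I(z)=\frac{1}{2\pi i}\int_\Gamma\frac{K(z')}{H(z')}\frac{dz'}{z-z'}.
\]
This continues across $\Gamma$ as $K/H$ plus a holomorphic function.
Thus $HI$ is entire, $K-HI$ vanishes on $\cZ$ above height $T$, and $HI$ vanishes at the other points of $\cZ$.

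For $\abs{\xi}\geq4$ we have $I(z)\ll\norm{q}e^{-cT}$, so \eqref{eqnH} gives
\begin{equation}\label{eqnHI}
H(z)I(z)\ll\norm{q}e^{-cT}\exp\left(\frac{\kappa}{2}\abs{\xi}\log\abs{\xi}+C\abs{\xi}-\frac{\kappa}{4}\abs{t}\right),
\end{equation}
again uniformly in $T$.
For $\abs{\xi}\leq4$ and $\abs{t}\geq T+1$, moving the vertical sides of $\Gamma$ to $\xi=\pm5$ shows that $HI\ll\abs{K}+\norm{q}\abs{H}\ll\norm{q}e^{-\kappa\abs{t}/4}$.
Therefore
\[
r(w)=\frac{1}{2\pi i}\int_{(\xi)}H(z)I(z)e^{zw}\,dz
\]
is holomorphic in $\abs{\Im w}<4d$ and independent of $\xi$, and $\hat r=HI$.
Fix $a<a'<a''<2/\kappa$.
Using \eqref{eqnHI} with $\abs{\xi}=4e^{a''\abs{v}}$ and $\xi v\leq0$, we obtain $r(w)\ll\norm{q}e^{-cT}\exp(-e^{a''\abs{v}})$.
If $T$ is large, then $\varphi_q=r/\Psi$ consequently satisfies
\begin{equation}\label{eqnPhi}
\abs{\varphi_q(w)}\leq\tfrac12\norm{q}\exp\bigl(-e^{a'\abs{v}}\bigr)\qquad(\abs{\Im w}<4d).
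\end{equation}
Define $k_q=\Psi\cdot(q-\varphi_q)$.
Then $\hat k_q=K-HI$, and (a) and (b) follow.

We now prescribe the sign changes.
We may suppose $\Delta<1$, so that no $v_j$ is zero.
Form the Blaschke product
\[
B(w)=\prod_{j=1}^n\frac{1-h_j(w)}{1+h_j(w)},\qquad h_j(w)=\exp\bigl(aw\sgn v_j-a\abs{v_j}\bigr).
\]
We have $B(0)>0$, and the real zeros of $B$ are simple and are the $v_j$.
In $\abs{\Im w}<\pi/2a$ we have $\Re h_j>0$ and $\sum_j\abs{h_j}\leq\Delta e^{a\abs{v}}$, so
\[
\abs{B}\leq1,\qquad\norm{B-1}\leq2\Delta.
\]
In the two strips $d\leq\abs{\Im w}\leq3d$ we have $\abs{1-h_j}\geq\sin(ad)$, and hence
\[
\abs{1/B-1}\leq\exp(C\Delta e^{a\abs{v}})-1\leq\Delta\exp(Ce^{a\abs{v}}).
\]
By \eqref{eqnPhi}, the function $f=\varphi_q\cdot(1/B-1)$ is $O(\Delta\norm{q}e^{-\abs{v}})$ in these strips.
Cauchy's formula for their union gives $f=f_1+f_2$ in their interiors, where $f_1$ is the integral over the lines $\Im w=\pm3d$, and $f_2$ is the integral over the lines $\Im w=\pm d$.
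The function $f_1$ is holomorphic for $\abs{\Im w}<3d$, and is $O(\Delta\norm{q})$ for $\abs{\Im w}\leq2d$.
The function $f_2$ is holomorphic for $\abs{\Im w}>d$, and is $O(\Delta\norm{q})$ for $\abs{\Im w}\geq2d$.
Define
\[
Sq=\begin{cases}
(1-B)\varphi_q-Bf_1,&\abs{\Im w}<3d,\\
Bf_2,&d<\abs{\Im w}<\pi/2a.
\end{cases}
\]
The two formulas agree where both apply, so $S$ is a linear operator on $\cB$ of norm $O(\Delta)$.
For small $\Delta$, the equation $q=B+Sq$ therefore has a solution with $\norm{q-1}\ll\Delta$.
On $\R$ this solution satisfies
\[
k_q=\Psi\cdot(q-\varphi_q)=\Psi B\cdot(1-\varphi_q-f_1).
\]
The last factor is positive when $\Delta$ is small, which proves (c).
\end{proof}

\section{Crowded zeros}\label{secCrowded}

We need Montgomery's argument \cite{Mon} in short intervals, with the observation of Montgomery and Taylor that the Fej\'er kernel is not optimal.
Wang \cite{Wang} recently treated pair correlation in short intervals as well.
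We include a proof because we must discard the zeros off the critical line.

\begin{lem}\label{lemCrowded}
Assume \eqref{eqnHyp}.
Then $\{i\gamma_n:\gamma_n\textrm{ crowded}\}$ has density at most $\kappa$ for some $\kappa<1/6$.
\end{lem}

\begin{proof}
For an even real function $\psi$ on $[-1/2,1/2]$ with integral $1$, put
\[
C(\psi)=\int\psi(x)^2\,dx+\iint\abs{x-x'}\psi(x)\psi(x')\,dx\,dx'.
\]
For $\psi(x)=1+\eta(1/12-x^2)$ this is $4/3-\eta/90+O(\eta^2)$.
By approximation, we may fix a smooth $\psi$ with compact support in $(-1/2,1/2)$ and $C(\psi)<4/3$.
Let $h_1=\psi*\psi$, and let $h_2$ be smooth, real, even, and equal to $1$ on the support of $h_1$, with both supported in $[-\alpha_0,\alpha_0]$ for some $\alpha_0<1$.
Write $\check h(t)=\int h(x)e^{ixt}\,dx$ and
\[
S_h(t)=\sum_n\check h\bigl((\gamma_n-t)\log T\bigr).
\]
For $h\in\{h_1,h_2\}$ and $T\leq t\leq2T$, the explicit formula \cite[Thm.\ 5.12]{IK} gives
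\[
S_h(t)=h(0)-\frac{2}{\log T}\sum_n\frac{\Lambda(n)}{\sqrt{n}}h\left(\frac{\log n}{\log T}\right)\cos(t\log n)-R_h(t)+o(1),
\]
where $R_h$ is the contribution of the zeros off the critical line.

Such a zero $\beta+i\gamma$ contributes $O(T^{\alpha_0\abs{\beta-1/2}}(1+\abs{\gamma-t})^{-3})$.
The Lindel\"of hypothesis implies $N(\sigma,T)\ll T^{2-2\sigma+\varepsilon}$ \cite[Thm.\ 9.18]{Tit}, so Lemma~\ref{lemHidden} and Cauchy's inequality give
\[
\int_T^{2T}\abs{R_h(t)}^2\,dt\ll\sum_\beta T^{1-(1-\alpha_0)\abs{2\beta-1}+\varepsilon},
\]
where $\beta$ takes finitely many values different from $1/2$.
Fix $\alpha\in(\alpha_0,1)$ so close to $1$ that this is $o(T^\alpha)$, and let $I=[T,T+T^\alpha]$.
The frequencies $0$ and $\pm\log n$ with $2\leq n\leq T^{\alpha_0}$ are $\gg T^{-\alpha_0}$ apart.
The mean value theorem \cite{MV} and the prime number theorem thus yield
\[
\frac{1}{T^\alpha}\int_IS_{h_1}(t)S_{h_2}(t)\,dt=h_1(0)+\int\abs{x}h_1(x)\,dx+o(1)=C(\psi)+o(1).
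\]
Restricting both sums to ordinates in $I$ and extending the integral to $\R$ changes the integral by $O(\log^2T)$.
Since $h_1h_2=h_1$, we obtain
\[
\sum_{\gamma_m,\gamma_n\in I}\check\psi\bigl((\gamma_m-\gamma_n)\log T\bigr)^2=\bigl(C(\psi)+o(1)\bigr)N,\qquad N=\frac{T^\alpha\log T}{2\pi}.
\]
Every term is nonnegative.
Those with $m=n$ contribute $(1+o(1))N$, by the Riemann--von Mangoldt formula and Lemma~\ref{lemHidden}.
With at most one exception, each crowded $\gamma_n\in I$ supplies the two terms $(n-1,n)$ and $(n,n-1)$, each equal to $1+o(1)$.
So $I$ contains at most $(C(\psi)-1+o(1))N/2$ crowded ordinates, and $(C(\psi)-1)/2<1/6$.
\end{proof}

\section{Proofs of Theorems~\ref{thmMain} and~\ref{thmAll}}\label{secMain}

If $G$ has a pole in $\xi>0$, both theorems follow from \eqref{eqnOffLine}.
We therefore assume that it has none.

For Theorem~\ref{thmMain}, let $\cZ$ and $\kappa<1/6$ be given by Lemma~\ref{lemCrowded}, and put $a_0=12$ and $h(u)=y-b$.
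For Theorem~\ref{thmAll}, let $\cZ$ consist of all poles of $G$ with $t>0$.
This has density at most $\kappa$ for some $\kappa$, and we put $a_0=1/\kappa$ and $h(u)=yu^{\abs{n_\ell}-1}$.
In both cases the numbers $u_j=\log x_j$ are the sign changes of $g-h$ on $(0,\infty)$.
Fix $a$ and $\theta$ with
\[
a_0<1/\theta<a<2/\kappa.
\]

We claim that $A$ and $T$ in Proposition~\ref{propKernel} can be chosen so that, for some $\eta,C_0>0$, every remote interval of length $C_0$ contains points $u_+$ and $u_-$ with
\begin{equation}\label{eqnClaim}
\pm\bigl((g-h)*k_q\bigr)(u_\pm)>\eta\quad\textrm{whenever $\norm{q-1}\leq\eta$}.
\end{equation}

Consider Theorem~\ref{thmMain} first, and suppose all poles of $G$ are simple.
We use only that
\begin{equation}\label{eqnRange}
\inf g^*<y-b<\sup g^*,
\end{equation}
which follows from $b^-<y<b^+$.
By right-continuity, $g^*-h$ has a positive lower bound on some interval and a negative upper bound on another.
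As $A\to\infty$ the mass of $e^{\abs{v}}\Psi(v)$ concentrates at $0$.
Since $\Psi/2\leq k_1\leq2\Psi$, the function $(g^*-h)*k_1$ takes both signs when $A$ is large.
By Lemma~\ref{lemProfile} it is an absolutely convergent trigonometric series.
Applying that lemma to $k_1$ and to $k_{q-1}$, we have
\[
\bigl((g-h)*k_q\bigr)(u)=\bigl((g^*-h)*k_1\bigr)(u)+O\bigl(\norm{q-1}+1/u\bigr),
\]
and \eqref{eqnClaim} follows from almost periodicity.

In the remaining cases, choose $A$ so that $\hat\Psi$ vanishes at no point of $\cZ$.
This excludes only countably many values, because $\hat\Psi(\omega)/\hat\Psi(0)$ is analytic in $A>0$ and tends to $1$ as $A\to\infty$.
If $G$ has a multiple pole in the setting of Theorem~\ref{thmMain}, take $T$ above it.
Lemma~\ref{lemProfile} then gives, with $m\geq2$,
\begin{equation}\label{eqnMultiple}
(g*k_q)(u)=u^{m-1}\bigl(P_{k_1}(u)+O(\norm{q-1}+1/u)\bigr).
\end{equation}
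Every multiple pole in the upper half-plane belongs to $\cZ$, so $P_{k_1}$ is nonzero by Proposition~\ref{propKernel}(b).
It has no constant term, and \eqref{eqnClaim} follows for every real $y$.

For Theorem~\ref{thmAll}, recall Selberg's theorem that $\zeta(s)$ has $\gg T\log T$ distinct zeros $\rho$ on the critical line up to height $T$ \cite[Ch.\ X]{Tit}.
For only $O(T)$ of these is $\rho/\ell$ a zero of $U(s)$, or of $\zeta(js)$ with $j\leq2\ell$ and $j\neq\ell$, by Section~\ref{secSeries} and Carlson's bound.
So $G$ has a pole on the imaginary axis of order at least $\abs{n_\ell}$, and we take $T$ above it.
The poles of $G\hat k_q$ lie among the finitely many poles of $G$ with $\abs{t}\leq T$.
Let $m\geq\abs{n_\ell}$ be the highest order of those on the imaginary axis.
Then \eqref{eqnShift}, with $\xi_0<0$ close to $0$, gives \eqref{eqnMultiple} again, and $P_{k_1}$ is a nonzero trigonometric polynomial with no constant term.
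Since $(h*k_q)(u)\ll\abs{y}\norm{q}u^{m-1}$, the claim follows when $\abs{y}$ is small.

We next show that there exists $c_0>0$ such that
\begin{equation}\label{eqnGoal}
\sum_{\abs{u_j-u_0}\leq\theta\log\log u_0}e^{-a\abs{u_j-u_0}}\geq c_0
\end{equation}
for every large real $u_0$.
Suppose this fails, with $c_0$ small.
Then no $u_j$ lies in $[u_0,u_0+C_0]$.
By symmetry we may assume that this interval lies in one of the alternating intervals on which $g-h\leq0$.
Let $u=u_+$ be the point of $[u_0,u_0+C_0]$ given by \eqref{eqnClaim}.
Apply Proposition~\ref{propKernel}(c) to the points $v_j=u-u_j$, with $u_j$ as in \eqref{eqnGoal}.
Here $\Delta\leq e^{aC_0}c_0$, so we obtain $k=k_q$ with $\norm{q-1}\leq\eta$ and
\[
\bigl(g(u-v)-h(u-v)\bigr)k(v)\leq0\qquad(\abs{v}\leq W+2),
\]
where $W=\theta\log\log u_0-C_0-2$.

Let $\chi=\phi*\mathbf{1}_{[-W-1,W+1]}$.
Then $0\leq\chi\leq1$, and $\chi$ equals $1$ on $[-W,W]$ and vanishes outside $[-W-2,W+2]$.
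Hence $((g-h)*(\chi k))(u)\leq0$.
The remainder $(1-\chi)k$ vanishes on $[-W,W]$.
By Proposition~\ref{propKernel}(a), Cauchy's estimates, and Leibniz's rule, its $n$th derivative is $O(C^nn!^2\exp(-ce^{a\abs{v}}))$.
Integrating by parts as we did for $\phi$, we see that it satisfies \eqref{eqnKernel} with $V\ll\exp(-ce^{aW})$, all constants being independent of $u_0$.
By \eqref{eqnApriori} and a trivial estimate for $h$,
\[
\bigl((g-h)*((1-\chi)k)\bigr)(u)\ll\exp\bigl(C\log u_0\log\log u_0-c(\log u_0)^{a\theta}\bigr).
\]
This tends to $0$ because $a\theta>1$.
Thus $((g-h)*k)(u)\leq o(1)$, contradicting \eqref{eqnClaim}.
This proves \eqref{eqnGoal}.

Part~(i) follows from \eqref{eqnGoal} with $u_0=\log X$, since $a>a_0$ and $\theta<1/a_0$.
For part~(ii), let $Y\geq(\log\log X)^{2/a_0}$ and $I=[\log X,\log XY]$.
For $u_0\in I$ we have
\[
\theta\log\log u_0\leq\theta\left(\log\log\log X+\frac{\log Y}{\log X}\right)\leq\left(\frac{\theta a_0}{2}+o(1)\right)\log Y.
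\]
As $\theta a_0<1$, the range of summation in \eqref{eqnGoal} lies in $I$ for all $u_0$ in a subinterval of length $\gg\log Y$.
Integrate \eqref{eqnGoal} over this subinterval.
Each $u_j\in I$ contributes at most $2/a$, so there are $\gg\log Y$ of them.

It remains to check that $b^+-b^-\geq1$ in Theorem~\ref{thmMain}.
If $G$ has a multiple pole, we have shown that every real level is crossed infinitely often.
Otherwise, we have shown this for every $y$ satisfying \eqref{eqnRange}, so $b^+-b^-\geq\sup g^*-\inf g^*$.
This is at least the jump of $g^*$ at $0$, which is $1$.
Theorems~\ref{thmMain} and~\ref{thmAll} are proved.\qed

\vskip\baselineskip

We close with the example promised in the introduction.
Fix $\kappa>0$.
For large $T$ let $N=\lfloor\kappa T\log T/20\rfloor$, let $t_j=T+jT/N$ for $1\leq j\leq N$, and put
\[
S(v)=\sum_{j=1}^Nc_j\cos(t_jv),\qquad c_j=\prod_{i\neq j}\frac{t_i^2}{t_i^2-t_j^2}.
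\]
Then $\sum\abs{c_j}\leq(4N)^{N-1}/(N-1)!\leq(4e)^N$.
Lagrange interpolation of $t\mapsto\cos(tv)$ at the nodes $\pm t_j$, evaluated at $t=0$, gives $\abs{1-S(v)}\leq(2T\abs{v})^{2N}/(2N)!$, which is at most $1/2$ for $\abs{v}\leq N/3T$.
With $\eta=e^{-T^2}$ and $u_T=\pi/2\eta^2$, the function
\[
g_T(u)=\eta^{-1}\sin(\eta^2u)S(u-u_T)\qquad(u\geq0)
\]
is bounded by $(4e)^N\min(1/\eta,\eta u)$, and exceeds $1/3\eta$ for $\abs{u-u_T}\leq N/3T$.
The sum of the $g_T$ over a rapidly increasing sequence of $T$ is therefore positive on intervals about the points $u_T$ of length $\gg\kappa\log\log u_T$.
Its Laplace transform has only the simple poles $\pm i(t_j\pm\eta^2)$, which have density at most $\kappa$.
The transform is $O(\log^2\tau)$ at distance $\gg1/\log\tau$ from these poles, so it also satisfies Lemma~\ref{lemLocal}.
Thus Lemma~\ref{lemLocal} and a positive density bound, however small, do not by themselves give a sign change in every interval $[X,CX]$.
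Can one show that the crowded ordinates are sparse enough for Theorem~\ref{thmCX} to apply?

\begin{thebibliography}{99}

\bibitem{AS} R.~J. Anderson and H.~M. Stark, \textit{Oscillation theorems}, Analytic Number Theory (Philadelphia, 1980), Lecture Notes in Math. 899, Springer, 1981, 79--106.

\bibitem{EN} A. Eremenko and D. Novikov, \textit{Oscillation of Fourier integrals with a spectral gap}, J. Math. Pures Appl. \textbf{83} (2004), 313--365.

\bibitem{Has} C.~B. Haselgrove, \textit{A disproof of a conjecture of P\'olya}, Mathematika \textbf{5} (1958), 141--145.

\bibitem{Hurst} G. Hurst, \textit{Computations of the Mertens function and improved bounds on the Mertens conjecture}, Math. Comp. \textbf{87} (2018), 1013--1028.

\bibitem{Ing36} A.~E. Ingham, \textit{A note on the distribution of primes}, Acta Arith. \textbf{1} (1936), 201--211.

\bibitem{Ing42} A.~E. Ingham, \textit{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

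\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{Jurkat} W.~B. Jurkat, \textit{On the Mertens conjecture and related general $\Omega$-theorems}, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973, 147--158.

\bibitem{KP} J. Kaczorowski and J. Pintz, \textit{Oscillatory properties of arithmetical functions. I}, Acta Math. Hungar. \textbf{48} (1986), 173--185.

\bibitem{KO} G. Kozma and F. Oravecz, \textit{On the gaps between zeros of trigonometric polynomials}, Real Anal. Exchange \textbf{28} (2002/03), 447--454.

\bibitem{KNS} A. Kulikov, F. Nazarov, and M. Sodin, \textit{Fourier uniqueness and non-uniqueness pairs}, arXiv:2306.14013.

\bibitem{MMT} G. Martin, M.~J. Mossinghoff, and T.~S. Trudgian, \textit{Fake mu's}, Proc. Amer. Math. Soc. \textbf{151} (2023), 3229--3244.

\bibitem{MY} G. Martin and C.~H. Yip, \textit{Oscillation results for the summatory functions of fake mu's}, arXiv:2411.06610.

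\bibitem{Mon} H.~L. Montgomery, \textit{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. 24, Amer. Math. Soc., 1973, 181--193.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \textit{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{MT} M.~J. Mossinghoff and T.~S. Trudgian, \textit{The Liouville function and the Riemann hypothesis}, Exploring the Riemann Zeta Function, Springer, 2017, 201--221.

\bibitem{OTR} A.~M. Odlyzko and H.~J.~J. te Riele, \textit{Disproof of the Mertens conjecture}, J. Reine Angew. Math. \textbf{357} (1985), 138--160.

\bibitem{Pintz} J. Pintz, \textit{Oscillatory properties of $M(x)=\sum_{n\leq x}\mu(n)$. II}, Studia Sci. Math. Hungar. \textbf{15} (1980), 491--496; \textit{III}, Acta Arith. \textbf{43} (1984), 105--113.

\bibitem{Tit} E.~C. Titchmarsh, \textit{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

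\bibitem{Wang} B. Wang, \textit{Simple critical zeros and distinct zeros of the Riemann zeta function in short intervals}, arXiv:2609.07918.

\end{thebibliography}

\end{document}
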